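\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{fact}[teor]{Fact}
\newtheorem{defin}[teor]{Definition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{remark}[teor]{Remark}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fwap}{F_{\mathrm{WAP}}}
\newcommand{\fwapp}{F'_{\mathrm{WAP}}}
\newcommand{\fta}{F_{\mathrm{Tame}}}
\newcommand{\ftaa}{F'_{\mathrm{Tame}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}

\title[Absoluteness for maximal WAP and tame quotients]{A short proof of absoluteness for maximal WAP and tame quotients of type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

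\begin{document}

\begin{abstract}
Let $\C$ be a model of a complete theory and $X$ a $\emptyset$-type-definable set of tuples of length $\lambda$. Krupi\'nski and Portillo proved that the Ellis groups of the maximal WAP and tame quotients of the flow $(\aut(\C),S_X(\C))$, with their $\tau$-topologies, are the same for all $(\aleph_0+\lambda)^+$-saturated and strongly $(\aleph_0+\lambda)^+$-homogeneous models $\C$. We give a short proof, in which the isomorphism is a conjugation by two ultralimits of partial elementary maps. It uses no definability patterns structures, treats both quotients at once, and needs only $\aleph_0$-saturation and strong $\aleph_0$-homogeneity.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a direct proof that the Ellis groups of the maximal WAP and tame quotients of a type space are \emph{absolute}, that is, independent of the model over which the types are taken.

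Let $T$ be a complete theory, $\C$ a model of $T$, and $X$ a $\emptyset$-type-definable set of tuples of any length $\lambda$. The space $S_X(\C)$ of complete types over $\C$ concentrated on $X$ is an $\aut(\C)$-flow. Like every flow, it has a largest weakly almost periodic (WAP) quotient $S_X(\C)/\fwap$ and a largest tame quotient $S_X(\C)/\fta$. These are natural objects for model theory, since WAP is the dynamical form of stability \cite{BT16} and tameness is the dynamical form of NIP \cite{CS18,Iba16,Kha20}. Definitions are recalled in Section~\ref{sec:prelim}.

Krupi\'nski, Newelski, and Simon \cite{KNS19} proved that the Ellis group of $S_X(\C)$ itself is absolute. Hrushovski \cite[Appendix A]{Hru19} found another proof by presenting this group as the automorphism group of a canonical structure, and Segel \cite{Seg22} extended that approach to positive logic. Krupi\'nski and Portillo \cite[Theorem 1.1]{KP25} (see also \cite[Chapter 6]{Por24}) then proved absoluteness for the two quotients, for $(\aleph_0+\lambda)^+$-saturated and strongly $(\aleph_0+\lambda)^+$-homogeneous models. We prove their theorem under weaker assumptions.

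\begin{teor}\label{main}
Let $\C$ and $\C'$ be $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous models of $T$. Then the maximal WAP [resp.\ tame] quotients of $(\aut(\C),S_X(\C))$ and $(\aut(\C'),S_X(\C'))$ have Ellis groups which are isomorphic as groups with the $\tau$-topology.
\end{teor}

The dynamical part of the proof concerns arbitrary flows $(G,Y)$ and $(H,Z)$. Consider maps $\alpha\colon Y\to Z$ and $\beta\colon Z\to Y$, with no continuity or equivariance assumed. For a set $I$, we call closed invariant sets $P\subseteq Y^I$ and $Q\subseteq Z^I$ \emph{partners} if $\alpha P\subseteq Q$ and $\beta Q\subseteq P$, where the maps act coordinatewise. We call $(\alpha,\beta)$ a \emph{link} if every closed invariant subset of every power of $Y$ or $Z$ has a partner.

\begin{teor}\label{general}
Let $(\alpha,\beta)$ be a link between $(G,Y)$ and $(H,Z)$. Let $F\subseteq Y^2$ and $F'\subseteq Z^2$ be closed, invariant equivalence relations which are partners. Then the Ellis groups of $(G,Y/F)$ and $(H,Z/F')$ are isomorphic as groups with the $\tau$-topology.
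\end{teor}

Theorem~\ref{main} follows at once from this and the next result, in which primes mark the relations computed for $\C'$.

\begin{teor}\label{types}
For $\C$ and $\C'$ as in Theorem~\ref{main}, there is a link between $S_X(\C)$ and $S_X(\C')$ for which $\fwap$ and $\fwapp$ are partners, and so are $\fta$ and $\ftaa$.
\end{teor}

Let us compare this with \cite{KP25}. That proof develops infinitary definability patterns structures and their minimal substructures, identifies the $\tau$-topology with a topology on the automorphism group of the core, and compares the kernels of the epimorphisms onto the Ellis groups of the quotients. Here we work in the quotients themselves. The isomorphism is $g\mapsto\alpha g\beta$, and its continuity is read off from the definition of the $\tau$-topology. In particular, absoluteness of the Ellis group of $S_X(\C)$ is not an input. Furthermore, to compare $\fwap$ with $\fwapp$, the proof in \cite{KP25} moves realizations of $X$ between the models, and then uses invariant types, strong heirs, and Tietze's theorem. We move only the countably many parameters of a continuous function. This makes those tools unnecessary and removes $\lambda$ from the assumptions.

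Several of the ideas come from earlier work. Proposition~\ref{limit link} is a two-model form of the relation between contents of types and orbit closures found in \cite[Proposition 3.5]{KNS19}. Our limit maps are morphisms of the patterns structures of \cite{Hru19}. Maps in both directions are combined with minimality already in \cite[Section 2.3]{KP25}, where the argument is credited to seminar notes of Simon. The algebraic half of Proposition~\ref{conjugation} is the classical proof that maximal subgroups in one $\mathcal D$-class of a semigroup are isomorphic \cite[Chapter 2]{CP61}. Treating a continuous function on a type space as a formula with countably many parameters is standard in continuous logic \cite{BU10}.

Theorems~\ref{general} and~\ref{types} are proved in Sections~\ref{sec:links} and~\ref{sec:types}. The only results we quote, beyond textbook material, are the standard Facts~\ref{ellis} and~\ref{algebra}. Section~\ref{sec:compatible} is not needed for Theorem~\ref{main}. It recovers the two compatibility theorems of \cite{KP25}.

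\section{Preliminaries}\label{sec:prelim}

Compact spaces are Hausdorff, and $C(Y)$ is the algebra of continuous real-valued functions on $Y$ with the supremum norm.

\subsection{Model theory}

From now on, $\C$ and $\C'$ are $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous models of $T$. Neither is assumed to contain the other, so their roles can always be exchanged. Strong $\aleph_0$-homogeneity says that elementary maps between finite subsets of $\C$ extend to automorphisms. By $\aleph_0$-saturation, applied to one element at a time, every countable subset $B$ of a model of $T$ admits an elementary map into $\C$. This map can be chosen to extend any given elementary map from a finite subset of $B$ into $\C$.

We identify $X$ with a consistent partial type over $\emptyset$ in variables $x$. For $B\subseteq\C$, the space $S_X(B)$ consists of the complete types over $B$ which contain it. The restriction map $S_X(\C)\to S_X(B)$ is a continuous surjection. A function $f\in C(S_X(\C))$ is \emph{over $B$} if it factors through this map, and then we also regard $f$ as an element of $C(S_X(B))$.

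Since $S_X(B)$ is a Stone space, a function over $B$ is a uniform limit of a sequence of locally constant functions, each of which is over a finite subset of $B$. Taking $B=\C$, we see that every $f\in C(S_X(\C))$ is over a countable set.

An elementary map $j$ from $B$ into a model $N$ induces a continuous surjection
$$j^*\colon S_X(N)\to S_X(B),\qquad j^*(p):=\{\varphi(x,b): b\subseteq B,\ \varphi(x,j(b))\in p\}.$$
For $f$ over $B$, put $jf:=f\circ j^*\in C(S_X(N))$. This function is over $j[B]$, the map $f\mapsto jf$ is a linear isometry, and $k(jf)=(kj)f$ for every elementary $k$ defined on $j[B]$. If $f$ is over $B_0\subseteq B$, then $jf$ depends only on $j|_{B_0}$. For $\sigma\in\aut(\C)$ we recover the usual translate $(\sigma f)(p)=f(\sigma^{-1}p)$.

\subsection{Topological dynamics}

Let $(G,Y)$ be a \emph{flow}, i.e.\ a continuous action of a topological group $G$ on a compact space $Y$. Its \emph{Ellis semigroup} $E(Y)$ is the closure in $Y^Y$ of the set of maps given by elements of $G$, with the operation of composition. Each power $Y^I$ is a flow under the diagonal action, and $E(Y)$ is a closed invariant subset of $Y^Y$. We view elements of $Y^I$ as functions on $I$, so applying a map coordinatewise means composing with it on the left.

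For the next fact see \cite{Ell69,Gla76} or \cite[Appendix A]{Rze18}.

\begin{fact}\label{ellis}
There exist a minimal left ideal $\mathcal M$ of $E(Y)$ and an idempotent $u\in\mathcal M$. For any such choice, $u\mathcal M=uE(Y)u$ is a group with identity $u$. For $A\subseteq u\mathcal M$, let $\cl_\tau(A)$ be the set of all $g\in u\mathcal M$ for which there are nets $(\sigma_i)_i$ in $G$ and $(a_i)_i$ in $A$ with $\sigma_i\to u$ and $\sigma_ia_i\to g$ pointwise. Then $\cl_\tau$ is the closure operator of a topology on $u\mathcal M$.
\end{fact}

The group $u\mathcal M$ is the \emph{Ellis group} of the flow, and this topology is the \emph{$\tau$-topology}. Our arguments apply to every choice of $\mathcal M$ and $u$.

The following terminology lets us handle WAP and tameness together. One of the two cases is to be fixed throughout.

\begin{defin}
A sequence $(f_n)_{n<\omega}$ in $C(Y)$ is \emph{bad} if:
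\begin{itemize}
\item (WAP case) for some sequence $(y_m)_{m<\omega}$ in $Y$, the limits $\lim_n\lim_m f_n(y_m)$ and $\lim_m\lim_n f_n(y_m)$ exist and differ;
\item (tame case) there are reals $c<d$ such that for all finite disjoint $J_0,J_1\subseteq\omega$, some $y\in Y$ satisfies $f_n(y)<c$ for $n\in J_0$ and $f_n(y)>d$ for $n\in J_1$.
\end{itemize}
A function $f\in C(Y)$ is \emph{good} if its orbit $Gf$ contains no bad sequence.
\end{defin}

In the first case, the good functions are the WAP functions, by Grothendieck's double limit criterion \cite{Gro52}. In the second, they are by definition the tame functions. A flow is \emph{WAP} [resp.\ \emph{tame}] if all continuous functions on it are good.

\begin{remark}\label{bad}
Let $(f_n)_n$ be a sequence in $C(Y)$.
\begin{enumerate}
\item If $\pi\colon Z\to Y$ is a continuous surjection of compact spaces, then $(f_n)_n$ is bad if and only if $(f_n\circ\pi)_n$ is bad.
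\item If $(f_n)_n$ is bad and $f_n'\in C(Y)$ satisfy $\|f_n-f_n'\|\to0$, then some tail of $(f'_n)_n$ is bad.
\end{enumerate}
\end{remark}

\begin{proof}
Item (1) is immediate. For (2) in the WAP case, pass to a subsequence of $(y_m)_m$ along which every $f'_n$ converges. The iterated limits for $(f'_n)_n$ are then the same as for $(f_n)_n$. In the tame case, put $\varepsilon:=(d-c)/3$, take a tail on which $\|f_n-f'_n\|<\varepsilon$, and use the reals $c+\varepsilon<d-\varepsilon$.
\end{proof}

The next fact is classical in the WAP case. For the tame case see \cite{GM18} or \cite[Fact 2.72]{Rze18}.

\begin{fact}\label{algebra}
For every flow $(G,Y)$, the good functions form a closed, $G$-invariant, unital subalgebra of $C(Y)$.
\end{fact}

This gives the usual description of the maximal quotients. Define a closed, invariant equivalence relation $F$ on $Y$ by
\begin{equation}\label{relation}
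y\mathrel{F}y'\iff f(y)=f(y')\text{ for every good } f\in C(Y).
\end{equation}
By the Stone--Weierstrass theorem, the good functions are exactly the continuous functions constant on $F$-classes. So, by Remark~\ref{bad}(1), the quotient by a closed, invariant equivalence relation is WAP [resp.\ tame] if and only if this relation contains $F$. In other words, $F$ is $\fwap$ [resp.\ $\fta$].

\section{Ellis groups of linked flows are isomorphic}\label{sec:links}

In this section, we prove Theorem~\ref{general}. No model theory is involved.

\begin{lema}\label{basic}
Let $(\alpha,\beta)$ be a link between $(G,Y)$ and $(H,Z)$.
\begin{enumerate}
\item Composing $\alpha$ or $\beta$, on either side, with an element of the appropriate Ellis semigroup gives a link again.
\item $\beta\alpha\in E(Y)$ and $\alpha\beta\in E(Z)$.
\item If closed, invariant equivalence relations $F\subseteq Y^2$ and $F'\subseteq Z^2$ are partners, then $\alpha$ and $\beta$ induce a link between $Y/F$ and $Z/F'$.
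\end{enumerate}
\end{lema}

\begin{proof}
(1) Elements of $E(Y)$ are pointwise limits of elements of $G$, so they map each closed invariant subset of $Y^I$ into itself. The same holds for $Z$. Hence partners remain partners.

(2) If $P$ and $Q$ are partners, then $\beta\alpha P\subseteq\beta Q\subseteq P$. Apply this to $P:=E(Y)\subseteq Y^Y$, which contains $\id_Y$. The other statement is symmetric.

(3) Let $\pi\colon Y\to Y/F$ and $\pi'\colon Z\to Z/F'$ be the quotient maps. Since $F$ and $F'$ are partners, there are maps $\bar\alpha,\bar\beta$ with $\bar\alpha\pi=\pi'\alpha$ and $\bar\beta\pi'=\pi\beta$. Given a closed invariant $\bar P\subseteq(Y/F)^I$, let $P\subseteq Y^I$ be its preimage and $Q$ a partner of $P$. Then $\bar Q:=\pi'Q$ is invariant, and closed by compactness. Moreover, $\bar\alpha\bar P=\pi'\alpha P\subseteq\bar Q$ and $\bar\beta\bar Q=\pi\beta Q\subseteq\bar P$. Subsets of $(Z/F')^I$ are treated symmetrically.
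\end{proof}

By item (3), Theorem~\ref{general} reduces to the following.

\begin{prop}\label{conjugation}
If there is a link between $(G,Y)$ and $(H,Z)$, then their Ellis groups are isomorphic as groups with the $\tau$-topology.
\end{prop}

\begin{proof}
Let $K=uE(Y)u$ and $L=vE(Z)v$ be Ellis groups of the two flows, and let $(\alpha,\beta)$ be a link. We use Lemma~\ref{basic}(1) and (2) freely.

Replacing $(\alpha,\beta)$ by $(v\alpha u,u\beta v)$, we may assume that $v\alpha=\alpha=\alpha u$ and $u\beta=\beta=\beta v$. Then $\beta\alpha\in K$. Next, replace $\beta$ by $(\beta\alpha)^{-1}\beta$, with the inverse taken in $K$. This preserves the above equations and gives $\beta\alpha=u$. Now $\alpha\beta$ is an idempotent in the group $L$, so $\alpha\beta=v$. Therefore
$$\Phi\colon K\to L,\qquad \Phi(g):=\alpha g\beta$$
is a group isomorphism, with inverse $h\mapsto\beta h\alpha$.

By symmetry, it remains to show that $\Phi$ is $\tau$-continuous. So let $A\subseteq K$ and $g\in\cl_\tau(A)$, and choose nets $(\sigma_i)_i$ in $G$ and $(a_i)_i$ in $A$ with $\sigma_i\to u$ and $\sigma_ia_i\to g$. The set
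$$Q:=\overline{\{(\rho,\rho\,\Phi(a)):\rho\in H,\ a\in A\}}\subseteq Z^Z\times Z^Z$$
is a closed invariant subset of a power of $Z$, so it has a partner $P\subseteq Y^Z\times Y^Z$. Applying $\beta$ to $(\id_Z,\alpha a_i\beta)\in Q$, we get $(\beta,a_i\beta)\in P$. Since $P$ is closed and invariant,
$$(\beta,g\beta)=(u\beta,g\beta)=\lim_i\,(\sigma_i\beta,\sigma_ia_i\beta)\in P.$$
Applying $\alpha$, we get $(v,\Phi(g))\in Q$. By the definition of $Q$, this says exactly that $\Phi(g)\in\cl_\tau(\Phi[A])$.
\end{proof}

\section{Application to the WAP and tame quotients}\label{sec:types}

In this section, we prove Theorem~\ref{types}. The link will consist of maps of the following kind.

\begin{defin}
Let $(j_w)_{w\in W}$ be partial elementary maps from $\C'$ to $\C$. Let $\U$ be an ultrafilter on $W$ such that each countable subset of $\C'$ is contained in the domain of $j_w$ for $\U$-almost all $w$. The associated \emph{limit map} $\alpha\colon S_X(\C)\to S_X(\C')$ is given by
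$$\varphi(x,b)\in\alpha(p)\iff\varphi(x,j_w(b))\in p\text{ for $\U$-almost all }w.$$
\end{defin}

Equivalently, for each countable $B\subseteq\C'$, the restriction of $\alpha(p)$ to $B$ is the $\U$-limit of $(j_w|_B)^*(p)$ in $S_X(B)$. In particular, $\alpha(p)$ does belong to $S_X(\C')$, and for each continuous $f$ over $B$ we have
\begin{equation}\label{limit}
f(\alpha(p))=\lim_{w\to\U}\,(j_wf)(p).
\end{equation}

Limit maps exist. Indeed, let $W$ be the set of countable subsets of $\C'$, choose an elementary map $j_w\colon w\to\C$ for each $w\in W$, and take an ultrafilter containing the sets $\{w\in W:B\subseteq w\}$ for all $B\in W$. Likewise, there are limit maps from $S_X(\C')$ to $S_X(\C)$.

\begin{prop}\label{limit link}
Any two limit maps $\alpha\colon S_X(\C)\to S_X(\C')$ and $\beta\colon S_X(\C')\to S_X(\C)$ form a link.
\end{prop}

\begin{proof}
Fix a set $I$. Let $\theta$ range over finite lists $(i_l,\varphi_l(x,y))_{l<n}$, where $i_l\in I$, the formulas $\varphi_l$ have no parameters, and $y$ is a finite tuple of variables. The sets
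$$[\theta,b]:=\{\bar p\in S_X(\C)^I:\varphi_l(x,b)\in p_{i_l}\text{ for all }l<n\},$$
with $b$ from $\C$, form a basis of open sets of $S_X(\C)^I$. Define $[\theta,b']'\subseteq S_X(\C')^I$ in the same way for $b'$ from $\C'$. If $\alpha\bar p\in[\theta,b']'$, then $\bar p\in[\theta,j_w(b')]$ for almost all $w$. Thus
\begin{equation}\label{pull}
\alpha\bar p\in[\theta,b']'\implies\bar p\in[\theta,b]\text{ for some $b$ from $\C$ with }\tp(b)=\tp(b'),
\end{equation}
and symmetrically for $\beta$.

Let $P\subseteq S_X(\C)^I$ be closed and invariant. Call a pair $(\theta,t)$, with $t\in S_y(\emptyset)$, \emph{forbidden} if $[\theta,b]\cap P=\emptyset$ for some $b\models t$ in $\C$. By invariance and strong $\aleph_0$-homogeneity, this then holds for every $b\models t$ in $\C$. As $P$ is closed, we get
$$P=S_X(\C)^I\setminus\bigcup\{[\theta,b]:(\theta,\tp(b))\text{ is forbidden}\}.$$
Put
$$Q:=S_X(\C')^I\setminus\bigcup\{[\theta,b']':(\theta,\tp(b'))\text{ is forbidden}\}.$$
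This set is closed and invariant. By \eqref{pull}, $\alpha P\subseteq Q$, and by its counterpart for $\beta$, $\beta Q\subseteq P$. So $P$ has a partner. By symmetry, so does every closed invariant subset of $S_X(\C')^I$.
\end{proof}

Next, we show that goodness of a function depends only on the type of its parameters.

\begin{lema}\label{transfer}
Let $f\in C(S_X(\C'))$ be a good function over a countable set $B\subseteq\C'$, and let $j\colon B\to\C$ be elementary. Then $jf\in C(S_X(\C))$ is good.
\end{lema}

\begin{proof}
Suppose that $(\sigma_njf)_n$ is bad for some $\sigma_n\in\aut(\C)$. All these functions are over the countable set $D:=\bigcup_n\sigma_nj[B]$. Choose an elementary map $k\colon D\to\C'$, and put $k_n:=k\sigma_nj\colon B\to\C'$. The sequences $(\sigma_njf)_n$ and $(k_nf)_n$ arise from one sequence in $C(S_X(D))$ by composing with two surjections, namely the restriction map and $k^*$. So $(k_nf)_n$ is bad by Remark~\ref{bad}(1).

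Choose functions $h_n$ over finite sets $B_n\subseteq B$ with $\|f-h_n\|\to0$, and automorphisms $\rho_n\in\aut(\C')$ which agree with $k_n$ on $B_n$. Then $\rho_nh_n=k_nh_n$, so
$$\|\rho_nf-k_nf\|\leq2\|f-h_n\|\to0.$$
By Remark~\ref{bad}(2), a tail of $(\rho_nf)_n$ is bad. This contradicts the goodness of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{types}]
Take any limit maps $\alpha\colon S_X(\C)\to S_X(\C')$ and $\beta\colon S_X(\C')\to S_X(\C)$. They form a link by Proposition~\ref{limit link}. Let $F$ and $F'$ be the relations \eqref{relation} on $S_X(\C)$ and $S_X(\C')$.

Suppose that $p\mathrel{F}q$, and let $f\in C(S_X(\C'))$ be good. Since $f$ is over a countable set, Lemma~\ref{transfer} shows that $j_wf$ is defined and good for almost all $w$. For such $w$ we have $(j_wf)(p)=(j_wf)(q)$, so $f(\alpha(p))=f(\alpha(q))$ by \eqref{limit}. Hence $\alpha F\subseteq F'$, and symmetrically $\beta F'\subseteq F$.
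\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Links vs compatibility}\label{sec:compatible}

Assume now that $\C\prec\C'$, and let $r\colon S_X(\C')\to S_X(\C)$ be the restriction map. In \cite{KP25}, closed, invariant equivalence relations $F$ on $S_X(\C)$ and $F'$ on $S_X(\C')$ are called \emph{compatible} if $rF'=F$. The first item below is \cite[Theorem 1.2]{KP25}. The second is \cite[Theorem 1.3]{KP25}, with $(\aleph_0+\lambda)^+$ lowered to $\aleph_0$.

\begin{cor}
Let $\C\prec\C'$ be $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous.
\begin{enumerate}
\item If $F$ and $F'$ are compatible, then the Ellis groups of $S_X(\C)/F$ and $S_X(\C')/F'$ are isomorphic as groups with the $\tau$-topology.
\item The relations $\fwap$ and $\fwapp$ are compatible, and so are $\fta$ and $\ftaa$.
\end{enumerate}
\end{cor}

\begin{proof}
The map $r$ is the limit map associated with the single inclusion $\C\to\C'$. For the other direction, let $W$ consist of the pairs $(B,D)$ with $B\subseteq\C'$ countable and $D\subseteq B\cap\C$ finite, directed by inclusion. Choose elementary maps $j_{(B,D)}\colon B\to\C$ fixing $D$ pointwise, and an ultrafilter containing $\{w:w\geq w_0\}$ for every $w_0\in W$. The associated limit map $s$ satisfies $rs=\id$. (It plays the role of the strong heir section in \cite{KP25}.) By Proposition~\ref{limit link}, $(s,r)$ is a link.

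(1) We have $rF'=F$. Also $sF=srF'\subseteq F'$, because $sr\in E(S_X(\C'))$ by Lemma~\ref{basic}(2). So $F$ and $F'$ are partners, and Theorem~\ref{general} applies.

(2) Let $F,F'$ be either of the two pairs. The proof of Theorem~\ref{types} works for arbitrary limit maps, so $F$ and $F'$ are partners for $(s,r)$. Hence $rF'\subseteq F=rsF\subseteq rF'$.
\end{proof}

\end{document}
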